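\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Strong exceptional sequences and braid group orbits]{Strong exceptional sequences and braid group orbits for gentle and skew-gentle algebras}
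\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Schroll proved that the derived category of a gentle algebra of finite global dimension has a full exceptional sequence exactly when its surface has at least two marked points. We determine, for graded gentle algebras, when such a sequence can be chosen to be strong. Equivalently, we determine which of these algebras are derived equivalent to an algebra whose quiver has no oriented cycles. The answer consists of four explicit conditions on the line field of the surface. We then count the braid group orbits of full exceptional sequences for graded skew-gentle algebras of any genus. The number of orbits is $0$, $1$, $2$ or infinite, and it can be read off from the quiver.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A full exceptional sequence breaks a triangulated category into copies of the derived category of a field. The sequence is \emph{strong} if all morphisms between its terms have degree zero. The sum of its terms is then a tilting object, and by a theorem of Bondal \cite{B} the category is the derived category of a quiver with relations and without oriented cycles. This is why one looks for strong sequences whenever they are available.

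For gentle algebras such questions become geometric. The perfect derived category $\per A$ of a homologically smooth graded gentle algebra $A$ is the partially wrapped Fukaya category of a marked surface $(S,M)$ with a line field $\eta$ \cite{HKK,LP}. Chang and Schroll \cite{CS} showed, for $A$ in degree zero, that a full exceptional sequence exists if and only if $|M|\geq2$. Chang, Jin and Schroll \cite{CJS} extended this to graded algebras. It is also shown in \cite{CS} that the braid group acts transitively on full exceptional sequences, up to shifts, in genus zero. Chang, Haiden and Schroll \cite{CHS} then found infinitely many orbits for most surfaces with $|M|=2$, which disproved a conjecture of Bondal and Polishchuk \cite{BP}.

None of these answers depends on the line field. The existence of a strong sequence does, and our main result says exactly how.

Let $S$ have genus $g$ and boundary components $\partial_1,\dots,\partial_b$. Put $m=|M|$, and let $n=m+b+2g-2$ be the number of vertices of the quiver of $A$. Set
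\[
p_i=|M\cap\partial_i|,\qquad q_i=p_i-w_\eta(\partial_i),
\]
where $w_\eta$ is the winding number. The pairs $(p_i,q_i)$ form the invariant of Avella-Alaminos and Geiss \cite{AAG,LP}, and we call them the \emph{AG-pairs} of $A$. The genus one invariant $d(\eta)$ and the Arf invariant are recalled in Section \ref{sec:prelim}.

\begin{theoremA}[Theorem \ref{thm:strong}]\label{A}
Let $A\neq k$ be a connected, finite dimensional, homologically smooth graded gentle algebra. Then $\per A$ has a full strong exceptional sequence if and only if the following conditions hold.
\begin{enumerate}[\rm(S1)]
\item $q_i\geq1$ for all $i$.
\item $q_i\leq n-1$ whenever $p_i=1$.
\item If $q_i=p_i+2$ for all $i$, which forces $g=1$, then $d(\eta)\leq m-2$.
\item If $m=2$ and $g\geq2$, then $\eta$ is orientable, and its Arf invariant, when defined, is $g(g+1)/2$ modulo $2$.
\end{enumerate}
In this case $A$ is derived equivalent to a gentle algebra in degree zero whose quiver has no oriented cycles.
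\end{theoremA}

Smoothness is necessary for any full exceptional sequence to exist. Condition (S2) fails for $m=1$, so it contains the obstruction of \cite{CS}. If $b=1$, $g\geq2$ and $m\geq3$, all four conditions hold for every line field. For most ungraded algebras the criterion involves only the AG-pairs.

\begin{theoremA}[Corollary \ref{cor:quiver}]\label{B}
Let $A=kQ/I$ be a connected gentle algebra with $|Q_1|\leq2|Q_0|-3$, whose AG-pairs are not all of the form $(p,p+2)$. Then $A$ is derived equivalent to an algebra whose quiver has no oriented cycles if and only if it has no AG-pair of the form $(0,q)$, $(p,0)$, or $(1,q)$ with $q\geq|Q_0|$.
\end{theoremA}

We also carry the existence and transitivity theorems of \cite{CS} over to the skew-gentle algebras of Geiss and de la Pe\~na \cite{GP}, with no restriction on the genus.

\begin{theoremA}[Theorem \ref{thm:orbits}]\label{C}
Let $A$ be the graded skew-gentle algebra of a triple $(Q,\mathrm{Sp},I)$, where $Q$ is connected and has no oriented cycle with full relations. Put $m=2|Q_0|-|Q_1|$ and $n=|Q_0|+|\mathrm{Sp}|$. The number of orbits of $\Z^n\rtimes B_n$ on the full exceptional sequences in $\per A$ is
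\[
\begin{cases}
0&\text{if $m=1$,}\\
1&\text{if $m\geq3$, or if $m=2$ and $n\leq3$,}\\
2&\text{if $m=2$, $n=4$ and $\mathrm{Sp}\neq\emptyset$,}\\
\infty&\text{otherwise.}
\end{cases}
\]
\end{theoremA}

The third case gives a connected algebra for which transitivity fails with exactly two orbits (Example \ref{ex:two}). The counterexamples in \cite{CHS} and the threefold of Nordskova \cite{N} have infinitely many.

To prove Theorem \ref{A} we use the classification of line fields by Lekili and Polishchuk \cite{LP}, which reduces it to a realisation problem for graphs with ordered edges. Such graphs are the Hurwitz systems of \cite{CHS}, and the trails we follow in them are familiar from factorisations into transpositions \cite{GY}. Our main tool is to attach a handle and slide its feet. It is analogous to the bubbling of handles of Kontsevich and Zorich \cite{KZ}. Theorem \ref{C} rests on the geometric model of Qiu, Zhang and Zhou \cite{QZZ}, on the cutting induction of \cite{CS}, and on a connectivity theorem of Harer \cite{H}.

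Section \ref{sec:prelim} collects the background. Section \ref{sec:graphs} translates strong sequences into ordered graphs and shows that (S1)--(S4) are necessary. Section \ref{sec:surgery} introduces operations on ordered graphs, which we use in Section \ref{sec:existence} to prove sufficiency. Section \ref{sec:braid} treats the braid group action and is independent of Sections \ref{sec:graphs}--\ref{sec:existence}.

\section{Preliminaries}\label{sec:prelim}

The field $k$ is algebraically closed, of any characteristic. Graded algebras are regarded as dg algebras with zero differential, and $\Hom^*(X,Y)=\bigoplus_j\Hom(X,Y[j])$. Numbered references are to the arXiv versions.

\subsection{Marked surfaces and line fields}
A \emph{marked surface} $(S,M)$ is a compact connected oriented surface with non-empty boundary, together with a finite set $M\subset\partial S$ meeting every boundary component. These are the $\circ$-points of \cite{CS}. We write $\overline S$ for the closed surface obtained by capping off the boundary. A \emph{graded surface} is a marked surface with a homotopy class of line fields $\eta$.

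We follow \cite[Section 1]{LP}. Winding numbers are counted in half-turns, so that the boundary of a disk has winding number $2$. Line fields form a torsor under $H^1(S,\Z)$, with $w_{\eta+c}(\gamma)=w_\eta(\gamma)+c(\gamma)$. The numbers
\begin{equation}\label{eq:u}
u_i=w_\eta(\partial_i)+2=p_i-q_i+2\qquad\text{satisfy}\qquad\sum_iu_i=4-4g.
\end{equation}
The line field is \emph{orientable} if all its winding numbers are even. It suffices to test this on simple closed curves spanning $H_1(S,\Z/2)$. If $g=1$, then
\[
d(\eta)=\gcd\big(w_\eta(\alpha),w_\eta(\beta),u_1,\dots,u_b\big)\geq0,
\]
where $\alpha,\beta$ are any simple closed curves forming a basis of $H_1(\overline S,\Z)$. If $\eta$ is orientable and $4$ divides every $u_i$, there is a quadratic form $\psi$ on $H_1(\overline S,\Z/2)$ with $\psi(\gamma)=w_\eta(\gamma)/2+1$ for simple closed curves. Its Arf invariant is $\Arf(\eta)=\sum_j\psi(\alpha_j)\psi(\beta_j)$ for any symplectic basis $\alpha_j,\beta_j$.

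\begin{theorem}[{\cite[Corollary 1.2.6]{LP}}]\label{thm:LP}
Two graded surfaces are isomorphic if and only if they have the same pairs $(p_i,q_i)$, up to order, and in addition:
\begin{enumerate}[\rm(1)]
\item if $g=1$, they have the same invariant $d$;
\item if $g\geq2$, they are both orientable or both not, and their Arf invariants agree when defined.
\end{enumerate}
\end{theorem}

\subsection{Exceptional sequences and gentle algebras}
An object $X$ is \emph{exceptional} if $\Hom^*(X,X)=k$. A sequence $(X_1,\dots,X_r)$ of such objects is \emph{exceptional} if $\Hom^*(X_j,X_i)=0$ for $i<j$. It is \emph{full} if it generates the category, and \emph{strong} if every $\Hom^*(X_i,X_j)$ lies in degree zero.

An \emph{exceptional arc} is an embedded arc with two distinct endpoints in $M$, up to isotopy. An \emph{ordered exceptional collection} is a sequence of distinct exceptional arcs with disjoint interiors which, at every marked point, follow one another in the order of their indices. It has at most $n=m+b+2g-2$ arcs. It has exactly $n$ if and only if it cuts $S$ into polygons with one boundary segment each, and it is then an \emph{ordered exceptional dissection}. The braid group $B_n$ acts on these dissections by mutations \cite[Theorem 5.4]{CS}.

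Let $A$ be a connected, finite dimensional, homologically smooth graded gentle algebra. Then $\per A$ is the Fukaya category of a graded surface $(S,M,\eta)$, and isomorphic graded surfaces give equivalent categories \cite{HKK,LP}. For a dissection by graded arcs, every angle between two arcs at a marked point gives a non-zero homogeneous morphism. The degrees of these morphisms determine $\eta$ \cite[Section 2]{LP}.

\begin{theorem}[{\cite[Proposition 2.6]{CS}, \cite[Theorem 4.2]{CHS}}]\label{thm:CS}
The full exceptional sequences in $\per A$, up to shifts of their terms, correspond bijectively to the ordered exceptional dissections of $(S,M)$.
\end{theorem}

\section{Strong exceptional sequences in terms of ordered graphs}\label{sec:graphs}

\begin{definition}
An \emph{ordered graph} is a finite connected graph $G$, with at least one edge and without loops, whose edges $e$ carry distinct \emph{times} $t(e)\in(0,1)$. Multiple edges are allowed. Times are extended periodically, so $e$ \emph{occurs} at all times in $t(e)+\Z$. A \emph{cycle} is a closed walk without repeated vertices or edges.
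\end{definition}

We attach to $G$ a graded surface $(S_G,M_G,\eta_G)$. For each vertex take a round disk with the horizontal line field and a marked point at angle $0$. For each edge $e$ attach a thin band to the two disks at angle $2\pi t(e)$, respecting orientations. The line field makes the same angle with the core of the band at both ends, and we extend it over the band with constant angle.

A passage of a closed walk from an edge $e$ to the next edge $e'$ is an \emph{ascent} if $t(e)<t(e')$, and a \emph{descent} otherwise. Let $\tau\in(0,1]$ be the waiting time from an occurrence of $e$ to the next occurrence of $e'$. A curve crossing the disk from $e$ to $e'$ turns through $2\tau-1$ half-turns. The waiting times add up to the number of descents. Hence, for a cycle or a boundary component $\gamma$,
\begin{equation}\label{eq:w}
w(\gamma)=\#\{\text{descents of }\gamma\}-\#\{\text{ascents of }\gamma\}.
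\end{equation}
In particular, $\eta_G$ is orientable if and only if $G$ is bipartite.

Prolonged to the marked points, the edges form an exceptional dissection of $(S_G,M_G)$, and every exceptional dissection arises in this way. Let $A(G)$ be its gentle algebra, placed in degree zero. The quiver of $A(G)$ has no oriented cycles, since its arrows are monotone in time. Formula \eqref{eq:w} is the winding number formula for the line field of an ungraded gentle algebra: each marked point passed contributes $\pm1$, according to the side on which it lies \cite[Section 3]{APS}. Since cycles span $H_1(S_G,\Z)$, the line field of $A(G)$ is $\eta_G$.

\begin{proposition}\label{prop:graphs}
The category $\per A$ has a full strong exceptional sequence if and only if $(S,M,\eta)\cong(S_G,M_G,\eta_G)$ for some ordered graph $G$. In that case $\per A\simeq\per A(G)$.
\end{proposition}

\begin{proof}
Such an isomorphism gives $\per A\simeq\per A(G)$, and the indecomposable projective $A(G)$-modules form a full strong exceptional sequence. Conversely, by Theorem \ref{thm:CS}, a full strong exceptional sequence consists of graded arcs forming an exceptional dissection. This identifies $(S,M)$ with some $(S_G,M_G)$. All angles have degree zero because the sequence is strong, so $\eta$ is the line field of $A(G)$.
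\end{proof}

We call the boundary components of $S_G$ the \emph{faces} of $G$. A \emph{strand} is a particle which, as time runs through $\R$, waits at a vertex until an incident edge occurs and then crosses that edge. Each crossing is a \emph{step}. At a generic time there is exactly one strand at each vertex. All times chosen below are generic.

The strands trace out the faces. A face with $p$ marked points carries $p$ strands, and each goes once around it in time $p$. By \eqref{eq:w}, a face with pair $(p,q)$ has $p$ descents and $q$ ascents, so its \emph{length} is $\ell=p+q$. Along a strand, the tangent to $\partial S_G$ turns relative to $\eta_G$ through
\begin{equation}\label{eq:turn}
2\cdot(\text{elapsed time})-(\text{number of steps})
\end{equation}
half-turns.

\begin{proposition}\label{prop:necessary}
The graded surface of an ordered graph with at least two edges satisfies {\rm(S1)--(S4)}. Conversely, a graded surface with $m=2$ satisfying {\rm(S1)--(S4)} comes from an ordered graph.
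\end{proposition}

\begin{proof}
Along a face without ascents the times never increase, so they are constant and $G$ is a single edge. This gives (S1). A face with $p=1$ is traversed in unit time, so it uses each edge at most once. This gives (S2).

Suppose that all $u_i$ vanish. Then $g=1$ and $\eta_G$ extends over the torus $\overline S$. Comparing it with a constant line field gives a class $\varphi\in H^1(\overline S,\Z)$ with $w(\gamma)=\varphi(\gamma)$ for all non-separating simple closed curves $\gamma$. The image of $\varphi$ is $d\Z$. If $d\neq0$, then $\varphi(\gamma)\neq0$ for some cycle $\gamma$ of $G$. This cycle has at most $m$ edges, at least one ascent and at least one descent. Thus $d\leq|w(\gamma)|\leq m-2$, which is (S3).

Let $m=2$, so that $G$ consists of parallel edges $e_1,\dots,e_n$, numbered by time. This graph is bipartite. It has one face if $n$ is odd, and two faces $(1,n-1)$ if $n$ is even. The cycles $c_j=e_j\cup e_{j+1}$ have winding number zero and form a chain of curves, so $d=0$ if $g=1$. The classes $\alpha_j=c_1+c_3+\dots+c_{2j-1}$ and $\beta_j=c_{2j}$, for $1\leq j\leq g$, form a symplectic basis modulo $2$. When $\psi$ is defined we have $\psi(\alpha_j)=j$ and $\psi(\beta_j)=1$, and (S4) follows.

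Conversely, take a graded surface with $m=2$ satisfying the conditions. If $b=1$, its pair is determined by $g$. If $b=2$, then $q_1+q_2=2n-2$, and (S2) forces $q_1=q_2=n-1$. By (S3), (S4) and Theorem \ref{thm:LP}, it is the surface of $n$ parallel edges.
\end{proof}

\section{Operations on ordered graphs}\label{sec:surgery}

Each of the following operations enlarges $G$, so old cycles keep their winding numbers. The effect on the faces is found by following the strands. The first three operations preserve the genus.

\smallskip\noindent
\textbf{Leaf.} Join a new vertex, by an edge occurring at time $s$, to the position of a strand at time $s$. The face $(p,q)$ of that strand becomes $(p+1,q+1)$. This adds a marked point and changes neither the surface nor the line field.

\smallskip\noindent
\textbf{Bypass $B(c,L)$}, for $L\geq2$. Suppose that a strand of a face $(p,q)$ moves from $x$ to $y$ in $c\geq0$ steps during $[s,t]$, where $s<t<s+1$. Add a path of $L$ edges from $x$ to $y$, with times increasing from $s$ to $t$. The strand now takes the new path, so its face becomes $(p,q+L-c)$. A new face runs along the $c$ old edges and back along the path. This takes time $L-1$, so its pair is $(L-1,c+1)$.

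\smallskip\noindent
\textbf{Return $R(c,L)$}, for $L\geq1$. Suppose that a strand of a face $(p,q)$ with $p\geq2$ moves from $x$ to $y$ in $c$ steps during $[0,1]$. Then $x\neq y$. Add a path of $L$ edges from $y$ to $x$, with increasing times just below $1$. The strand closes up to a face $(1,c+L-1)$. The rest of the old face runs backwards along the path and becomes $(p+L-2,q-c+2)$.

\smallskip\noindent
\textbf{Handle.} Let $U\neq V$ be strands and let $t\in\R$. Join their positions at time $t$ by two edges occurring at $t$ and immediately after $t$, and call the result $G(t)$. Both strands cross the first edge and return at once along the second. So each of $U$ and $V$ adds $2$ to the number $q$ of its face, and the genus grows by one. The two new edges form a cycle $\alpha$ with $w(\alpha)=0$.

\smallskip
The pairs of $G(t)$ do not depend on $t$, but its line field does. Put
\[
\delta(t)=\#\{\text{steps of $U$ from time $0$ to $t$}\}-\#\{\text{steps of $V$ from time $0$ to $t$}\},
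\]
with signs reversed for $t<0$. This function changes by at most one at a time.

\begin{lemma}\label{lem:slide}
There are homeomorphisms $S_{G(0)}\to S_{G(t)}$, preserving $\alpha$ and the faces, under which the winding numbers satisfy
\[
w_{G(t)}(\gamma)=w_{G(0)}(\gamma)+\delta(t)\,(\alpha\cdot\gamma)
\]
for a fixed orientation of $\alpha$. The curve $\alpha$ is non-separating.
\end{lemma}

\begin{proof}
Let time run from $0$ to $t$, and slide the feet of the two new bands along $\partial S_G$ with $U$ and $V$. The strands are always on different disks or on opposite sides of a band, so they never meet. The slide therefore gives a homeomorphism preserving $\alpha$.

Carry $\eta_{G(0)}$ along, keeping it fixed on $S_G$. The direction in which the new bands leave $S_G$ turns with the boundary, by the amount \eqref{eq:turn}. The amounts at the two ends differ by $\delta(t)$. Hence the transported line field differs from $\eta_{G(t)}$ by $\delta(t)$ half-turns, in a fixed sense, along each of the two bands traversed from $U$ to $V$.

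It remains to see that the class counting these traversals is $\pm(\alpha\cdot-)$. Both classes vanish on $H_1(S_G,\Z)$ and on $\alpha$. A cycle using exactly one of the new edges crosses $\alpha$ once, because the new edges come in the same order at both ends. Such a cycle, $\alpha$ and $H_1(S_G,\Z)$ generate the homology.
\end{proof}

\begin{corollary}\label{cor:slide}
\begin{enumerate}[\rm(1)]
\item Let $G$ be bipartite. Then $G(t)$ is bipartite if and only if $U$ and $V$ are at vertices of opposite colours at time $t$. If $m\geq3$, both possibilities occur.
\item Let $G(t)$ have genus one, with $N=\gcd(u_1,\dots,u_b)\neq0$. If $\delta$ takes $N$ consecutive values, then $d(\eta_{G(t)})$ runs through all positive divisors of $N$.
\item If the Arf invariants of $G(t)$ and $G(t')$ are defined and $\delta(t')-\delta(t)=\pm2$, then they are different.
\end{enumerate}
\end{corollary}

\begin{proof}
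(1) The first claim is clear. Whether the colours agree depends on the parity of $\delta$, so it suffices to show that $\delta$ is not constant. If it were, $U$ and $V$ would always step together, exchanging their positions. These two vertices would then be all of $G$.

(2) Choose a simple closed curve $\beta$ with $\alpha\cdot\beta=1$. Then $d=\gcd(w_{G(0)}(\beta)+\delta(t),N)$.

(3) The two quadratic forms differ by $\alpha\cdot-$. So their Arf invariants differ by $\psi(\alpha)=1$.
\end{proof}

\section{The existence of full strong exceptional sequences}\label{sec:existence}

A \emph{type} of genus $g\geq0$ is a list $\bt$ of pairs of integers $(p_i,q_i)$, with $p_i\geq1$, satisfying \eqref{eq:u}. We call its entries faces, and define $\ell_i$, $m$ and $n$ as before. A type is \emph{admissible} if it satisfies (S1) and (S2). We have $\sum\ell_i=2n$ and $\sum(q_i-1)=n+2g-2$. So for a face with $p_i=1$,
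\begin{equation}\label{eq:S2}
q_i\leq n-1\iff\ell_i\leq\sum_{j\neq i}\ell_j\iff\sum_{j\neq i}(q_j-1)\geq2g.
\end{equation}
In particular, admissible types have $m\geq2$, and in genus zero (S2) follows from (S1).

We first realise all admissible types, and then the remaining invariants of Theorem \ref{thm:LP}. For $g\geq1$ these are governed by
\[
N=\begin{cases}\gcd(u_1,\dots,u_b)&\text{if }g=1,\\ \gcd(4,u_1,\dots,u_b)&\text{if }g\geq2.\end{cases}
\]

\subsection{Realising the AG-pairs}

\begin{lemma}\label{lem:planar}
Every admissible type of genus zero is the type of an ordered graph.
\end{lemma}

\begin{proof}
For $b=1$ take a tree. Let $b\geq2$. Since we can add leaves, we may assume that every face has $p=1$ or $q=1$. Such a face is determined by $u$, and we denote it by $F(u)$. Thus $F(u)=(u-1,1)$ for $u\geq2$, and $F(u)=(1,3-u)$ for $u\leq2$.

A cycle of length $r\geq2$ with increasing times has the faces $F(r)$ and $F(4-r)$. This settles $b=2$.

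Let $b\geq3$. Since $\sum u_i=4$, we can number the faces so that $u_1\geq1\geq u_2$. By induction, the type in which $F(u_1+u_2)$ replaces these two faces is realised. We split that face into $F(u_1)$ and $F(u_2)$.

If $u_1+u_2\leq2$, apply $B(0,u_1)$ when $u_1\geq2$, and $B(1,2)$ when $u_1=1$. If $u_1+u_2\geq3$, the face is $(p,1)$ with $p\geq2$. Its $p$ strands make $p+1$ steps during $[0,1]$ and each makes at least one, so one of them makes exactly two. Apply $R(2,2-u_2)$ to that strand.
\end{proof}

Call a face \emph{heavy} if $q\geq3$. We have
\begin{equation}\label{eq:heavy}
\sum_i(q_i-2)=m+4g-4,
\end{equation}
so heavy faces exist when $g\geq1$. A type with $g\geq1$ is \emph{special} if it has only one heavy face, and this face has $p=1$.

\begin{lemma}\label{lem:special}
Let $\bt$ be admissible and special, and let $0\leq c<N$. There is an ordered graph of type $\bt$ with cycles $\alpha_j,\beta_j$ forming a symplectic basis of $H_1(\overline S,\Z)$, such that $w(\beta_1)=c$ and the other cycles of the basis have winding number zero. Consequently, every graded surface of type $\bt$ comes from an ordered graph.
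\end{lemma}

\begin{proof}
We first construct a block of genus one. Take vertices $x_0,x_1,x_2$, with indices modulo $3$. For $1\leq r\leq6$ join $x_{r-1}$ to $x_r$ by a path $\pi_r$ with $a_r\geq1$ edges. Order the edges along the closed walk $\pi_1\cdots\pi_6$.

This walk is a face with $p=1$. There are two more faces. One runs backwards along $\pi_1,\pi_3,\pi_5$, the other runs backwards along $\pi_2,\pi_4,\pi_6$, and each has two ascents. The cycles $\alpha=\pi_1\pi_4^{-1}$ and $\beta=\pi_2\pi_5^{-1}$ meet only at $x_1$, where they cross. By \eqref{eq:w}, $w(\alpha)=a_4-a_1$ and $w(\beta)=a_5-a_2$. For $p,p'\geq1$ and $0\leq c<p$, the choice
\[
(a_1,\dots,a_6)=(1,\,1,\,p-c,\,1,\,1+c,\,p')
\]
gives the faces $(p,2)$ and $(p',2)$, with $w(\alpha)=0$ and $w(\beta)=c$.

By \eqref{eq:S2}, $\bt$ has at least $2g$ faces of the form $(p,2)$. Such a face has $u=p$, so $0<N\leq p$. Realise $2g$ of them by $g$ blocks, with parameter $c$ in the first block and $0$ in the others. Identify the vertices $x_0$, and order the blocks one after another. The $g$ long faces merge into one face with $p=1$, and the other faces are unchanged. Add each remaining non-heavy face $(p_j,q_j)$ by applying $B(q_j-1,p_j+1)$ to the long face. By \eqref{eq:u}, the long face now has the required pair.

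If $g=1$, then $d=\gcd(c,N)$ runs through the divisors of $N$. If $N$ is even, the line field is orientable exactly when $c$ is even. If $g\geq2$ and $N=4$, the choices $c=0$ and $c=2$ give the Arf invariants $g$ and $g+1$ modulo $2$. The last claim now follows from Theorem \ref{thm:LP}.
\end{proof}

In all other cases a handle can be removed. Call a face \emph{critical} if $p=1$ and $q\geq n-2$.

\begin{lemma}\label{lem:remove}
Let $\bt$ be admissible and not special, with $g\geq1$ and $m\geq3$. There are at most two critical faces, and they are heavy. If there are at least two heavy faces, let $i\neq j$ be heavy faces which include all critical ones. Otherwise let $i=j$ be the heavy face. Subtracting $2$ from $q_i$ and then $2$ from $q_j$ gives an admissible type $\bt'$ of genus $g-1$.
\end{lemma}

\begin{proof}
If some face has $p=1$, then $b\geq2$ and $n\geq5$. So critical faces are heavy, and there are at most two because $3(n-1)>2n$. If $i=j$, then $p_i\geq2$, so no face is critical, and $q_i\geq5$ by \eqref{eq:heavy}. Hence (S1) holds for $\bt'$ in all cases. The number $n$ drops by $2$, and so does $q$ for every critical face. Hence (S2) holds too.
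\end{proof}

\begin{proposition}\label{prop:types}
Every admissible type is the type of an ordered graph. If all $u_i$ are even, the graph can be chosen bipartite. If in addition $g\geq1$ and $m\geq3$, it can also be chosen non-bipartite.
\end{proposition}

\begin{proof}
For $m=2$ take parallel edges, as in Proposition \ref{prop:necessary}. For $m\geq3$ we use induction on $g$. If $g=0$, apply Lemma \ref{lem:planar}. Here the faces span the homology and $\ell_i\equiv u_i\pmod2$, so the graph is bipartite when all $u_i$ are even. Special types are covered by Lemma \ref{lem:special}.

Otherwise realise the type $\bt'$ of Lemma \ref{lem:remove}, by a bipartite graph if all $u_i$ are even. Add a handle between distinct strands of the faces $i$ and $j$, and choose its time by Corollary \ref{cor:slide}(1).
\end{proof}

\subsection{Realising the remaining invariants}

\begin{lemma}\label{lem:zero}
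Suppose that $q_i=p_i+2$ for all $i$, and let $0\leq d\leq m-2$. There is an ordered graph of this type with invariant $d$.
\end{lemma}

\begin{proof}
Put $r=d+2$ and $b'=\min(b,r)$. Since $r\leq m$, there are integers $1\leq p'_i\leq p_i$, for $i\leq b'$, with sum $r$. Take a cycle $\beta$ of length $r$ with increasing times. Choose $b'$ of its edges whose removal leaves paths with $p'_1,\dots,p'_{b'}$ vertices. Double each chosen edge by a parallel edge occurring immediately after it.

A strand crossing a doubled edge returns at once. So each of the paths carries one face, with $p'_i$ marked points and of length $2(p'_i-1)+4$. Its pair is $(p'_i,p'_i+2)$. A doubled edge gives a cycle $\alpha$ crossing $\beta$ once, with $w(\alpha)=0$, while $w(\beta)=2-r=-d$.

Now apply $B(2,2)$ a total of $b-b'$ times. Each application adds a face $(1,3)$ and keeps the other pairs. Finally add leaves. All $u_i$ vanish and $\alpha,\beta$ remain a basis, so the invariant is $d$.
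\end{proof}

\begin{lemma}\label{lem:flex}
Let $\bt$ be admissible and not special, with $g\geq1$, $m\geq3$ and $N\geq3$. If $g=1$, every positive divisor of $N$ is the invariant $d$ of an ordered graph of type $\bt$. If $g\geq2$, both Arf invariants occur among the bipartite ordered graphs of type $\bt$.
\end{lemma}

\begin{proof}
We look for a graph, bipartite if $g\geq2$, with strands $U\neq V$ such that a handle between them gives the type $\bt$, possibly after adding leaves. By Corollary \ref{cor:slide} it suffices to arrange the following.
\begin{itemize}
\item[$(*)$] If $g=1$, then $\delta$ takes $N$ consecutive values. If $g\geq2$, then $\delta$ takes two values differing by $2$ at times when $U$ and $V$ have opposite colours.
\end{itemize}
Define the \emph{slope} of a face to be $u/p$.

\smallskip
\emph{Case 1. Two heavy faces have different slopes.}
If there were two critical faces, the other faces would have total length at most $2$. Since $m\geq3$, there would then be a face $(1,1)$, which has $u=2$. This contradicts $N\geq3$. So at most one face is critical, and in Lemma \ref{lem:remove} we can choose $i$ and $j$ with different slopes.

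Realise $\bt'$ by Proposition \ref{prop:types}, and take $U$ and $V$ in the faces $i$ and $j$. In $\bt'$ the face $i$ has length $2p_i-u_i$, so $U$ makes on average $2-u_i/p_i$ steps per unit time. The same holds for $V$ with $j$. Hence $\delta$ takes every integer value, and $(*)$ holds.

\smallskip
From now on all heavy faces have the same slope $-\lambda$. By \eqref{eq:u} and $N\neq0$ some $u_i$ is negative, and that face is heavy. So $\lambda>0$, and every heavy face has $u\leq-N$ and length $p(\lambda+2)+2$.

If $g\geq2$, then $4$ divides all $u_i$, with two consequences. First, every face has length at least $4$. Second, a face with $p=1$ has $u=3-q\leq0$, so it is heavy. If such a face exists, then $\lambda$ is a positive multiple of $4$, and the face has length $\lambda+4\leq2\lambda$.

\smallskip
\emph{Case 2. Some heavy face $i$ has $p_i\geq2$.}
Let $g=1$. Replace the face $i$ by $(1,-u_i-1)$. This gives an admissible type of genus zero, which we realise. Attach a leaf to the new face at a time $s$. Let $U$ be the strand entering the leaf at time $s$, and $V$ the strand leaving it. During $(s,s+1)$ the strand $U$ rests while $V$ makes $-u_i\geq N$ steps, so $(*)$ holds. A handle turns the face into $(2,4-u_i)$, and $p_i-2$ more leaves give $(p_i,q_i)$.

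Let $g\geq2$. For $1\leq h\leq g$, replace the face $i$ by $(p_i-1,q_i-1-4h)$. This gives a type $\bt_h$ of genus $g-h$. The new face has length $\ell'=\ell_i-2-4h$. Let $T$ be the total length of the other faces. If $p_i\geq3$, take $h=1$. If $p_i=2$, take the least $h$ with $\ell'\leq T$. It exists, because $h=g$ has this property by \eqref{eq:S2}.

We claim that $\bt_h$ is admissible. By \eqref{eq:S2} it suffices to show that the new face has $q\geq1$, and that every other face with $p=1$ has length at most $\ell'$.
\begin{itemize}
\item If $h=1$, this follows from $q_i\geq p_i+6$ and $\ell'\geq2\lambda$.
\item If $h>1$, then $\ell'>T-4$ by minimality. Here $T\geq4$ because $m\geq3$, and $4$ divides $\ell'$. So $\ell'\geq4$. Any other face with $p=1$ has length divisible by $4$ and less than $\ell'+4$, hence at most $\ell'$.
\end{itemize}

Realise $\bt_h$ by a bipartite graph. The new face has an ascent, so one of its strands makes at least two steps in $(0,1)$. Attach a leaf to this strand at a time $s$ just after $0$, and define $U$ and $V$ as above. Just after $s$ they are at adjacent vertices, so their colours are opposite. Insert $h-1$ handles between them at this moment. The graph stays bipartite, and one more handle gives $\bt$. The strand $V$ then makes two steps while $U$ rests, so $(*)$ holds.

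\smallskip
\emph{Case 3. Every heavy face has $p=1$.}
Since $\bt$ is not special, there are two heavy faces. Each has length $\lambda+4$, and $\lambda\geq N$. For $1\leq h\leq g$ put $c=\lambda+2-2h$, and replace these two faces by one face with $p=1$ and length $\ell'=2c$. This gives a type $\bt_h$ of genus $g-h$. Let $T$ be the total length of the other faces, and take the least $h$ with $\ell'\leq T$. It exists by \eqref{eq:S2}, as before.

If $g=1$, then $h=1$, $c=\lambda\geq N$, and $\bt_h$ is admissible of genus zero. Let $g\geq2$. Then $c$ is even, so $4$ divides $\ell'$. We have $\ell'=2\lambda$ if $h=1$, and $\ell'>T-4\geq0$ if $h>1$. Exactly as in Case 2, $\bt_h$ is admissible and $c\geq2$.

Realise $\bt_h$, by a bipartite graph if $g\geq2$. Apply $B(c,2)$ to the new face, on an interval $[s,t]$ containing $c$ of its $2c$ steps. This produces two faces with $p=1$ and length $c+2=\lambda+4-2h$. If $g\geq2$ the graph stays bipartite, because $c$ is even.

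Let $U$ be the strand entering the new vertex at time $s$, and $V$ the strand leaving it. Just after $s$ they are at adjacent vertices. Insert $h-1$ handles between them at this moment, so that one more handle gives $\bt$. From then until time $t$, the strand $U$ rests while $V$ makes $c$ steps. Hence $(*)$ holds.
\end{proof}

\begin{theorem}\label{thm:strong}
Let $A\neq k$ be a connected, finite dimensional, homologically smooth graded gentle algebra. The following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\per A$ has a full strong exceptional sequence;
\item $\per A\simeq\per B$ for a finite dimensional algebra $B$ in degree zero whose quiver has no oriented cycles;
\item the same holds with $B$ gentle;
\item the graded surface of $A$ satisfies {\rm(S1)--(S4)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and the projective $B$-modules show that (2) implies (1). By Propositions \ref{prop:graphs} and \ref{prop:necessary}, (1) implies (3) and (4).

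Assume (4). By Proposition \ref{prop:graphs} and Theorem \ref{thm:LP}, we need an ordered graph with the same invariants as $(S,M,\eta)$. The type is admissible, so $m\geq2$. Proposition \ref{prop:necessary} covers $m=2$, Lemma \ref{lem:planar} covers $g=0$, and Lemma \ref{lem:special} covers special types.

In the remaining cases we distinguish the values of $N$. If $N=0$, use (S3) and Lemma \ref{lem:zero}. If $N=1$, the type is a complete invariant. If $N=2$, the only further invariant is orientability. Proposition \ref{prop:types} settles these two cases, and also the case of a non-orientable line field with $g\geq2$. All other cases are covered by Lemma \ref{lem:flex}.
\end{proof}

\begin{corollary}\label{cor:quiver}
Theorem \ref{B} holds.
\end{corollary}

\begin{proof}
A pair $(0,q)$ occurs exactly when $A$ has infinite global dimension, and this rules out such a derived equivalence. Otherwise Theorem \ref{thm:strong} applies, with $n=|Q_0|$ and $m=2|Q_0|-|Q_1|\geq3$. Conditions (S3) and (S4) are then vacuous.
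\end{proof}

\section{Orbits of the braid group action}\label{sec:braid}

We first count orbits of dissections, and then transfer the count to skew-gentle algebras.

\subsection{Braid group action on exceptional dissections}
A system of arcs with disjoint interiors is \emph{non-separating} if its complement is connected. Let $g\geq1$, and let $x\neq y$ be points of $\partial S$. Consider the graph whose vertices are the non-separating arcs from $x$ to $y$, and whose edges are the non-separating pairs of such arcs. Harer's theorem implies that this graph is connected; see \cite[Theorem 1.4]{H} and \cite[Section 4]{W}.

\begin{proposition}\label{prop:transitive}
If $m\geq3$, then $B_n$ acts transitively on the ordered exceptional dissections of $(S,M)$.
\end{proposition}

For connected boundary, this corresponds under the dictionary of \cite{CHS} to the lifting theorem of Montesinos and Morton \cite{MM}.

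\begin{proof}
We use induction on $n$. Genus zero is \cite[Corollary 5.12]{CS}, so let $g\geq1$.

Cutting along an exceptional arc, in the sense of \cite[Definition 4.1]{CS}, preserves the number of marked points. So a non-separating exceptional collection has a connected cut surface with $m\geq3$ marked points. By \cite[Proposition 4.11]{CS} it lies in an exceptional dissection. By \cite[Lemma 5.8]{CS}, the dissections containing a given arc lie in one orbit if the action for the cut surface is transitive. By induction, each non-separating exceptional arc $a$ thus determines an orbit $\cO(a)$, and
\begin{equation}\label{eq:link}
\cO(a)=\cO(a')\quad\text{if $\{a,a'\}$ is a non-separating exceptional collection.}
\end{equation}
Every orbit is of this form. Indeed, the dual graph of a dissection has $m$ vertices and $n>m$ edges, so it has a cycle, and an arc dual to an edge of this cycle is non-separating.

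We show that $\cO(a)$ depends only on the endpoints $x,y$ of $a$. By Harer's theorem it suffices to treat a non-separating pair $a,a'$ of arcs from $x$ to $y$. If the arcs come in the same order at $x$ and at $y$, apply \eqref{eq:link}. Otherwise, slit $S$ open along both arcs. The resulting connected surface has a boundary component consisting of one side of $a$ and one side of $a'$. A third marked point $z$ lies on another boundary component. Join $z$ by an arc $c$ to the copy of $x$ on the first component. Then $\{a,a',c\}$ is non-separating, and $c$ shares exactly one endpoint with each of $a$ and $a'$. So $\cO(a)=\cO(c)=\cO(a')$ by \eqref{eq:link}.

Finally, let $a$ join $x$ to $y$, let $z$ be a third marked point, and slit $S$ along $a$. Either the result has positive genus, or the two copies of $x$ lie on different boundary components. In both cases it contains a non-separating arc from $z$ to a copy of $x$. By \eqref{eq:link}, the endpoints $\{x,y\}$ and $\{x,z\}$ give the same orbit. Hence there is only one orbit.
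\end{proof}

\begin{proposition}\label{prop:two}
Let $m=2$.
\begin{enumerate}[\rm(1)]
\item The group $B_n$ has one orbit on the ordered exceptional dissections if $n\leq3$, and infinitely many if $n\geq4$.
\item Let $b=2$, so that $n=2g+2$, and let $D$ be the Dehn twist about one boundary component. Then $B_n\times\langle D^2\rangle$ has one orbit if $g=0$, two if $g=1$, and infinitely many if $g\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the description from \cite{CHS}. All dissections consist of $n$ arcs between the two marked points, and the mapping class group $\Mod(S)$ permutes them simply transitively. Fix $\Gamma=(a_1,\dots,a_n)$. The generator $\sigma_j$ acts on $\Gamma$ as a Dehn twist about $c_j=a_j\cup a_{j+1}$. Let $H$ be the group generated by these twists. The actions of $B_n$ and $\Mod(S)$ commute, so the braid orbits correspond to the cosets of $H$.

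For $n\leq3$ the surface is a disk, an annulus or a one-holed torus, and $H=\Mod(S)$. The case $n\geq4$ of (1) is \cite[Theorem 5.4]{CHS}.

For (2) let $g\geq1$. We need the index of $H\langle D^2\rangle$. Let $\iota$ be the hyperelliptic involution, which reverses every $a_j$. It commutes with $H$ and conjugates $D$ to the other boundary twist $D'$.

If $g=1$, then $\Mod(S)$ is generated by $H$ and the central elements $D,D'$, and $DD'\in H$ by the chain relation \cite[Section 4.4]{FM}. So $\Mod(S)=H\langle D\rangle$. If $D^r\in H$, then $D^r=D'^r$, so $r=0$. The index is therefore two.

If $g\geq2$, choose non-separating curves $c,c'$ which bound a pair of pants together with one boundary component. If $\iota$ preserved both curves up to isotopy, it would exchange the pair of pants with its complement, which has positive genus. So we may assume $\iota(c)\neq c$. Then no non-trivial power of the twist about $c$ commutes with $\iota$ modulo boundary twists. Hence none lies in $H\langle D^2\rangle$, and the index is infinite.
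\end{proof}

\subsection{Exceptional sequences for skew-gentle algebras}
Let $(Q,I)$ be a graded gentle pair, and let $\mathrm{Sp}\subseteq Q_0$. Suppose that adding a loop $\varepsilon_v$ of degree zero with $\varepsilon_v^2=0$ at each $v\in\mathrm{Sp}$ gives a finite dimensional gentle algebra. The \emph{graded skew-gentle algebra} $A$ is obtained by imposing $\varepsilon_v^2=\varepsilon_v$ instead. The loops $\varepsilon_v$ are not counted in $Q_1$. We assume that $Q$ is connected and has no oriented cycle with full relations.

Qiu, Zhang and Zhou \cite{QZZ} attach to $A$ a surface with one puncture for each $v\in\mathrm{Sp}$. They then replace each puncture $o$ by a boundary component with one marked point, called a \emph{binary}. Let $(S,M)$ be the resulting marked surface. It has $m=2|Q_0|-|Q_1|$ marked points, at least one of which is not on a binary. Its dissections have $n=|Q_0|+|\mathrm{Sp}|$ arcs. Let $\cD$ be the group generated by the squares $D_o^2$ of the Dehn twists about the binaries. We use the following results from \cite{QZZ}.

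\begin{enumerate}[\rm(Q1)]
\item (Part 1.) The indecomposable objects $X(\gamma,W)$ of $\per A$ are classified by graded admissible curves $\gamma$ on the punctured surface with indecomposable local systems $W$. For a closed curve, $W$ is a finite dimensional $k[x^{\pm1}]$-module. For an arc, it is a finite dimensional vector space with one idempotent endomorphism for each end at a puncture. By construction, $X(\gamma,W)$ is a twisted complex of projectives which is additive in $W$. Its terms depend only on $\gamma$, on $\dim W$ and on the ranks of the idempotents, and its differential depends algebraically on $W$.
\item (Part 2.) The \emph{arc objects} are those for which $\gamma$ is an arc and $\dim W=1$. Up to shift, they correspond bijectively to the unknotted arcs on $(S,M)$ modulo $\cD$, and these include the exceptional arcs. The dimensions of the morphism spaces between them are the oriented intersection numbers of the arcs, taken modulo $\cD$.
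\end{enumerate}
Write $X_a$ for the object of an arc $a$. We need only the vanishing cases of the formula in (Q2). The object $X_a$ is exceptional if and only if the class of $a$ contains an exceptional arc. The pair $(X_a,X_{a'})$ is exceptional if and only if the two classes have representatives forming an ordered exceptional collection.

\begin{lemma}\label{lem:arcs}
Every exceptional object of $\per A$ is an arc object.
\end{lemma}

\begin{proof}
Suppose that $X=X(\gamma,W)$ is not an arc object. Then $W$ is given either by an invertible matrix $x$, or by two idempotent matrices $x,y$, neither of which is scalar. The matrices of the same size and ranks form an irreducible variety on which $\tr x$, respectively $\tr xy$, is not constant. By (Q1), every neighbourhood of $W$ contains some $W'$ with $X(\gamma,W')\not\cong X$.

On the other hand, consider the variety of differentials on the graded projective module underlying $X$. Its tangent vectors at $X$ are cocycles of degree one, and the coboundaries are tangent to the orbit of $X$. If $\Hom(X,X[1])=0$, this orbit is therefore open, a contradiction.
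\end{proof}

The representatives in (Q2) depend on the pair. The next statement shows that they can be chosen simultaneously.

\begin{proposition}\label{prop:lift}
The map $\Phi(a_1,\dots,a_r)=(X_{a_1},\dots,X_{a_r})$ induces a bijection from the $\cD$-orbits of ordered exceptional collections on $(S,M)$ to the exceptional sequences in $\per A$ up to shifts.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:arcs} and (Q2), an exceptional sequence is given by exceptional arcs $a_1,\dots,a_r$ such that, for $i<j$, suitable $\cD$-translates of $a_i$ and $a_j$ form an ordered exceptional pair. We must show that there are translates which work for all pairs at once, and that they are unique up to a common element of $\cD$. We may assume that $\mathrm{Sp}\neq\emptyset$.

Give the punctured surface a hyperbolic metric with cusps at the punctures, and with geodesic boundary having ideal vertices at the marked points. Identify a horocycle at each puncture with $\R/\Z$. An exceptional arc $a$ on $(S,M)$ amounts to a simple geodesic with distinct endpoints, together with a lift $\theta_o(a)\in\R$ of its position on the horocycle for each end at a puncture $o$. The twist $D_o^{\pm1}$ adds $1$ to $\theta_o$.

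With the horocycles suitably oriented, $(a,a')$ is an ordered exceptional pair in exactly two situations.
\begin{itemize}
\item The geodesics are distinct and disjoint, they are in the right order at common endpoints on the boundary, and $0<\theta_o(a')-\theta_o(a)<1$ at each common puncture.
\item The geodesics are equal, and $\theta_o(a')-\theta_o(a)$ is $1$ at exactly one end and is $0$ at any other end at a puncture.
\end{itemize}
For the second situation, note that a parallel copy of a geodesic comes just after it at one end and just before it at the other.

In both situations all differences lie in $[0,1]$, and this interval injects into $\R/2\Z$. So at each puncture $o$ we must change the numbers $\theta_j=\theta_o(a_j)$ by even integers so that $\theta_j-\theta_i\in[0,1]$ for all $i<j$.

Let $j_0$ be the least index occurring at $o$. Once $\theta_{j_0}$ is fixed, there is a unique choice with $\theta_j-\theta_{j_0}\in[0,1]$ for all $j$. This proves uniqueness. For $j_0<i<j$, the difference $\theta_j-\theta_i$ then lies in $[-1,1]$, and modulo $2$ it lies in $[0,1]$. So it lies in $[0,1]$ unless it equals $-1$.

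In that last case $a_{j_0}$, $a_i$ and $a_j$ have the same geodesic. For each of these three arcs, add up the numbers $\theta_o$ over its ends. By the second situation, any two of the three sums differ by an odd integer. This is impossible.
\end{proof}

\begin{lemma}\label{lem:one}
If $m\geq2$, then $\per A$ has a full exceptional sequence of length $n$.
\end{lemma}

\begin{proof}
We use right modules and suppress degree shifts. Put $e=1-\sum_{v\in\mathrm{Sp}}(e_v-\varepsilon_v)$. The algebra $eAe$ is the graded gentle algebra obtained from $(Q,I)$ by dropping the relations through the vertices of $\mathrm{Sp}$. It is smooth and its surface has $m$ marked points. So $\per eAe\subseteq\per A$ has a full exceptional sequence of length $|Q_0|$ \cite{CJS,CHS}.

For $v\in\mathrm{Sp}$ let $P_v=(e_v-\varepsilon_v)A$, and let $E_v$ be its simple top. Let $v\to v_1\to\dots\to v_s$ be the maximal path in $Q$ from $v$ in which all consecutive arrows form relations. By our assumption it is finite and does not return to $v$. For an arrow $\xi$ ending at $w$, the kernel of $e_wA\to\xi A$ is $\xi'A$ if $\xi\xi'\in I$, and is zero if there is no such arrow $\xi'$. This gives a resolution
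\[
0\to e_{v_s}A\to\dots\to e_{v_1}A\to P_v\to E_v\to0.
\]
Order $\mathrm{Sp}$ so that each $v$ precedes the vertices of $\mathrm{Sp}$ on its path. The resolutions show that the modules $E_v$ form an exceptional sequence. Since $\Hom^*(eA,E_v)=0$, we may append the sequence in $\per eAe$. By descending induction on $v$, the resulting sequence generates every $P_v$, so it is full.
\end{proof}

\begin{theorem}\label{thm:orbits}
Every exceptional sequence of length $n$ in $\per A$ is full, and $\Phi$ is $B_n$-equivariant on dissections. The number of orbits of full exceptional sequences is as stated in Theorem \ref{C}.
\end{theorem}

\begin{proof}
If $m=1$, there are no exceptional arcs, and hence no exceptional objects. Let $m\geq2$.

Suppose that $\Phi(\Gamma)$ is full. The exceptional sequences $\Phi(\sigma_j^{\pm1}\Gamma)$ and $\sigma_j^{\pm1}\Phi(\Gamma)$ agree in all positions but one, and the second is full. In a full sequence, the orthogonality conditions imposed by the other terms determine each term up to shift. So the two sequences agree up to shifts, and both are full.

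If $m\geq3$, then Lemma \ref{lem:one} and Propositions \ref{prop:lift} and \ref{prop:transitive} now show that all exceptional sequences of length $n$ are full and form one orbit.

Let $m=2$. Prolong a maximal non-zero path by an arrow to a new vertex, adding the zero relation that gentleness may require. This gives a skew-gentle algebra $A^+$ with $m=3$. The new projective module is exceptional, and together with $\per A$ it forms a semi-orthogonal decomposition of $\per A^+$. So an exceptional sequence of length $n$ in $\per A$ extends to one of length $n+1$ in $\per A^+$. The latter is full, and hence so is the former. Equivariance follows as above.

By Proposition \ref{prop:lift}, the orbits of full exceptional sequences are therefore the orbits of $B_n\times\cD$ on dissections. As $m=2$, there is at most one binary, and Proposition \ref{prop:two} gives the count.
\end{proof}

\begin{example}\label{ex:two}
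Consider the quiver with arrows
\[
\alpha,\gamma\colon1\to2,\qquad\beta\colon2\to1,\qquad\delta_+\colon2\to3_+,\qquad\delta_-\colon2\to3_-,
\]
and the relations $\beta\alpha=\gamma\beta=\alpha\delta_+=\alpha\delta_-=0$, where paths are read from left to right. This defines a skew-gentle algebra with $|Q_0|=3$, $|Q_1|=4$ and $\mathrm{Sp}=\{3\}$. Thus $m=2$ and $n=4$, and its full exceptional sequences form exactly two orbits under mutations and shifts.
\end{example}

\end{document}
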